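\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}
\newtheorem*{corf}{Corollary F}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\N{{\mathbb N}}
\newcommand\Zar{\mathfrak Z}
\newcommand\Mar{\mathfrak M}
\newcommand\Top{\mathcal T}
\newcommand\cont{\mathfrak c}
\newcommand\CL{\mathrm{cl}}
\newcommand\hgt{\mathrm{ht}}
\newcommand\A{\mathcal A}
\newcommand\Ls{\mathscr L}

\begin{document}

\title[]{Markov's problem for equationally Noetherian groups and for compact groups}
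\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markov asked whether a subset of a group that is closed in every Hausdorff group topology must be algebraic. The answer is known to be positive for abelian groups and for free groups, all of which are equationally Noetherian. We prove that it is positive for every equationally Noetherian group of size at most $\omega_1$, and negative for a nilpotent equationally Noetherian group of size $\cont^+$. It is also negative for a compact metrizable nilpotent group.

Under Martin's Axiom, let $G$ be a group of size less than $\cont$ that is either equationally Noetherian or separable metrizable. We show that the Zariski closures of fewer than $\cont$ subsets of $G$ are always realized by one Hausdorff group topology. Hence the potentially dense subsets of $G$ are exactly the Zariski dense ones. It follows that Markov's problem for equationally Noetherian groups of size $\omega_2$ is independent of ZFC. Our examples answer three questions of Dikranjan and Shakhmatov.
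\end{abstract}

\maketitle

Throughout, $\N$ is the set of positive integers, $\cont=2^\omega$, and $[X]^n$ is the set of $n$-element subsets of $X$. Martin's Axiom and the Continuum Hypothesis are abbreviated to MA and CH. The closure of $X$ in a topology $\Top$ is $\CL_\Top(X)$, and $[g,h]=ghg^{-1}h^{-1}$.

\section{Introduction}

\subsection{Markov's problems}

A subset of a group $G$ is {\em elementary algebraic} if it is the solution set of one equation in one variable with coefficients in $G$. These sets form a subbase for the closed sets of the {\em Zariski topology} $\Zar_G$, whose closed sets are called {\em algebraic}. A subset is {\em unconditionally closed} if it is closed in all Hausdorff group topologies on $G$, and {\em potentially dense} if it is dense in at least one of them. The unconditionally closed sets are the closed sets of the {\em Markov topology} $\Mar_G$, and $\Zar_G\subseteq\Mar_G$.

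Markov \cite{Mar} asked whether $\Zar_G=\Mar_G$, and which subsets of a group are potentially dense. He proved the equality for countable groups. It also holds for abelian groups and direct sums of countable groups \cite{DS1,S2}, for symmetric groups \cite{BGP} and for free groups \cite{SY}. Counterexamples were given by Hesse \cite{Hesse} and, under CH, by Sipacheva \cite{S1}, who used a group of size $\omega_1$ built by Shelah \cite{Sh}.

Dikranjan and Shakhmatov \cite{DS2} developed the abelian theory from Bryant's observation \cite{Bryant} that $\Zar_G$ is then Noetherian. They showed that $\Zar_G$ is hereditarily separable and Fr\'echet-Urysohn. For $|G|\le\cont$ they {\em realized} the Zariski closures of countably many sets as closures in a single Hausdorff group topology, and deduced that Zariski dense sets are potentially dense; the bound was raised to $2^\cont$ in \cite{DS3}. See \cite[Section 1]{BDT} for a survey.

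We ask how much of this theory follows from the Noetherian property alone.

\subsection{Equationally Noetherian groups of size at most $\omega_1$}

A group $G$ is {\em equationally Noetherian} if every system of equations in finitely many variables, with coefficients in $G$, has the same solutions in $G$ as one of its finite subsystems. Abelian groups and linear groups, including free groups, have this property \cite{Bryant,BMR}. The two topological properties just mentioned hold for all such groups (Proposition \ref{separable}). Markov's theorem extends one cardinal up.

\begin{thma}
Let $G$ be an equationally Noetherian group with $|G|\le\omega_1$. Then $\Zar_G=\Mar_G$. Moreover, if $X_l\subseteq G$ and $g_l\in\CL_{\Zar_G}(X_l)$ for $l\in\N$, then in some Hausdorff group topology on $G$ each $g_l$ is the limit of a sequence from $X_l$.
\end{thma}

\subsection{Realization and potential density below the continuum}

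\begin{thmb}
Assume MA. Let $G$ be a group with $|G|<\cont$ that is equationally Noetherian or admits a separable metrizable group topology. For every family $\mathscr X$ of fewer than $\cont$ subsets of $G$, there is a Hausdorff group topology $\Top$ on $G$ with $\CL_\Top(X)=\CL_{\Zar_G}(X)$ for all $X\in\mathscr X$.
\end{thmb}

\begin{corc}
Under the assumptions of Theorem B, $\Zar_G=\Mar_G$, and a subset of $G$ is potentially dense if and only if it is Zariski dense.
\end{corc}

\subsection{Two nilpotent counterexamples}

The restrictions on the size cannot be dropped. The next two theorems are proved in ZFC.

\begin{thmd}
There is an equationally Noetherian nilpotent group $G$ of prime exponent and of size $\cont^+$ with the following properties.
\begin{itemize}
\item[(i)] The space $(G,\Mar_G)$ has an infinite closed discrete subspace. Thus $\Zar_G$ is Noetherian and $\Mar_G$ is not.
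\item[(ii)] There are countable sets $E_1,E_2,E_3\subseteq G$ such that no Hausdorff group topology $\Top$ on $G$ satisfies $\CL_\Top(E_i)=\CL_{\Mar_G}(E_i)$ for $i=1,2,3$.
\end{itemize}
\end{thmd}

\begin{thme}
There is a compact metrizable nilpotent group $G$ of prime exponent with $\Zar_G\ne\Mar_G$.
\end{thme}

Either theorem shows that the equality $\Zar_G=\Mar_G$ does not pass to nilpotent groups, which was asked in \cite[Question 12.1]{DS2}. Question 12.4 of \cite{DS2} asks whether the Markov closures of countably many subsets of a group of size at most $2^\cont$ can be realized simultaneously. By Theorem D(ii), they cannot. The precompact version, \cite[Question 12.5]{DS2}, has a much simpler negative answer (Example \ref{heisenberg}).

\begin{corf}
Each of the following statements is independent of ZFC:
\begin{itemize}
\item[(i)] $\Zar_G=\Mar_G$ for every equationally Noetherian group $G$ of size $\omega_2$;
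\item[(ii)] $\Zar_G=\Mar_G$ for every subgroup $G$ of size $\omega_1$ of a compact metrizable group.
\end{itemize}
\end{corf}

Indeed, both hold under MA${}+\cont>\omega_2$ by Corollary C, and both fail under CH by Theorems D and E. For the consistency of these hypotheses, see \cite{Kunen}. In particular, the bound in Theorem A is the best one provable in ZFC.

\subsection{Plan of the paper and origin of the methods}

Section \ref{background} recalls how a filter generates a group topology. The filters are built by choosing points outside finitely many algebraic sets, as Markov did in \cite{Mar}. In an uncountable group, one has to control conjugation by uncountably many elements with countably many such choices. Sections \ref{zariski} and \ref{heights} do this by means of a height function and prove Theorem A. Section \ref{martin} does it with a ccc partial order and proves Theorem B.

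Section \ref{tensors} introduces groups of unitriangular matrices with tensor entries, and gives a criterion for them to be equationally Noetherian. Theorems D and E are proved in Sections \ref{large} and \ref{compact}. The roles of $\omega_1$, MA and $\cont^+$ have a precedent in the theory of chromatic numbers of triple systems in which two triples share at most one point \cite{EHR,EGH}. We borrow from that theory the system of all triangles of a complete graph, and we label it with Todor\v cevi\'c's coloring \cite{Tod}. The idea of obstructing group topologies by relations indexed by uncountable combinatorial data goes back to \cite{Sh,Hesse}. Section \ref{open} lists what remains open.

\section{Background on varieties and on topologies generated by filters}\label{background}

\begin{definition}
Let $H$ be a subgroup of $G$. An {\em $H$-variety} is the solution set in $G^n$ of a system of equations in $n$ variables with coefficients in $H$. A {\em variety} is a $G$-variety. For $Y\subseteq G^n$, let $L_H(Y)$ be the least $H$-variety containing $Y$. The {\em Zariski topology on $G^n$} is the coarsest topology in which all varieties are closed.
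\end{definition}

An equation with coefficients in $H$ holds on $Y$ if and only if it holds on $L_H(Y)$. If $H\subseteq H'$, then $L_H(L_{H'}(Y))=L_H(Y)$.

\begin{fact}\label{noeth}
Let $G$ be equationally Noetherian.
\begin{itemize}
\item[(i)] The Zariski topology on each $G^n$ is Noetherian \cite{BMR}; see also \cite[Fact 2.2]{DS2}.
\item[(ii)] Every $H$-variety is given by finitely many equations with coefficients in $H$. So there are only countably many $H$-varieties when $H$ is countable.
\end{itemize}
\end{fact}

Let $\mathcal F$ be a filter on a group $G$. Given a family $\mathbf F=(F_{i,a})_{i\in\N,\,a\in G}$ of members of $\mathcal F$, let $U(\mathbf F)$ be the set of all products
\begin{equation}\label{product}
a_1y_1^{\varepsilon_1}a_1^{-1}\cdots a_ky_k^{\varepsilon_k}a_k^{-1},
\end{equation}
where $k\ge0$, $\varepsilon_j=\pm1$, and $y_j\in F_{i_j,a_j}$ for some pairwise distinct $i_1,\dots,i_k\in\N$. The following fact is standard; compare \cite{PZ}.

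\begin{fact}\label{filter}
If every $g\ne1$ lies outside some $U(\mathbf F)$, then $\mathcal F$ converges to $1$ in a Hausdorff group topology on $G$.
\end{fact}

\begin{proof}
The sets $U(\mathbf F)$ are symmetric and form a filter base. If $F'_{i,a}=F_{2i-1,a}\cap F_{2i,a}$, then $U(\mathbf F')U(\mathbf F')\subseteq U(\mathbf F)$. If $F''_{i,a}=F_{i,ba}$, then $bU(\mathbf F'')b^{-1}\subseteq U(\mathbf F)$. So these sets form a base at $1$ of a group topology, which is Hausdorff by hypothesis. Finally, $U(\mathbf F)$ contains $F_{1,1}\in\mathcal F$.
\end{proof}

\section{The Zariski topology of an equationally Noetherian group}\label{zariski}

In this section and the next, $G$ is equationally Noetherian. For abelian $G$ and $n=1$, the following proposition is proved in \cite[Section 8]{DS2}.

\begin{proposition}\label{separable}
\begin{itemize}
\item[(i)] Every set $Y\subseteq G^n$ has a countable Zariski dense subset.
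\item[(ii)] The space $(G,\Zar_G)$ is Fr\'echet-Urysohn.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For a finite set $W$ of words without coefficients in $n+k$ variables, and for $\bar a\in G^k$, put
$$Z(W,\bar a)=\{y\in G^n: w(y,\bar a)=1\text{ for some }w\in W\}.$$
Every closed set is an intersection of sets of this form. For fixed $W$, the sets $C_y=\{\bar a:y\in Z(W,\bar a)\}$ are closed in $G^k$. By Fact \ref{noeth}(i), there is a finite $Y_W\subseteq Y$ with $\bigcap_{y\in Y}C_y=\bigcap_{y\in Y_W}C_y$. Thus $Y_W\subseteq Z(W,\bar a)$ implies $Y\subseteq Z(W,\bar a)$. The countable set $\bigcup_WY_W$ is therefore dense in $Y$.

(ii) Let $g\in\CL_{\Zar_G}(X)$. By (i), we may assume that $X\cup\{g\}$ lies in a countable subgroup $H$. The trace on $H$ of the set $\{t:w(t,\bar a)=1\}$ depends only on $w$ and $L_H(\{\bar a\})$. So the elementary algebraic sets have only countably many traces on $H$. List the traces missing $g$ as $E_1,E_2,\dots$, and choose $x_m\in X\setminus(E_1\cup\dots\cup E_m)$. Then $x_m\to g$.
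\end{proof}

\begin{definition}
A subgroup $H$ of $G$ is {\em full} if $V\cap H^n$ is Zariski dense in $V$ for every $n$ and every $H$-variety $V\subseteq G^n$.
\end{definition}

\begin{lemma}\label{full}
\begin{itemize}
\item[(i)] Every countable subset of $G$ lies in a countable full subgroup. The union of a chain of full subgroups is full.
\item[(ii)] If $H$ is full, $V\subseteq G^n$ is an $H$-variety and $Y\subseteq G^m$, then $L_H(V\times Y)=V\times L_H(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given a countable subgroup $H_j$, let $H_{j+1}$ be generated by $H_j$ and the coordinates of a countable dense subset of each $H_j$-variety. By Fact \ref{noeth}(ii), $H_{j+1}$ is countable, and a variety over the union of a chain is a variety over some member of the chain. Hence $\bigcup_jH_j$ is full, and so is the union of any chain of full subgroups.

(ii) The right-hand side is an $H$-variety containing $V\times Y$. Suppose that an equation $w(s,t)=1$ with coefficients in $H$ holds on $V\times Y$. For $v\in V\cap H^n$, the equation $w(v,t)=1$ has coefficients in $H$, so it holds on $L_H(Y)$. Thus, for each $z\in L_H(Y)$, the equation $w(s,z)=1$ holds on $V\cap H^n$, and hence on $V$.
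\end{proof}

\section{A height function on a group of size $\omega_1$}\label{heights}

\begin{proposition}\label{height}
Let $|G|\le\omega_1$, and let $G_0$ be a countable full subgroup of $G$. There is a function $\hgt:G\times\N\to\N$ with the following property. Call a tuple $\bar a=(a_1,\dots,a_k)$ {\em $m$-bounded} if $\hgt(a_j,i_j)\le m$ for all $j$, for some pairwise distinct $i_1,\dots,i_k\in\N$. Then, for each $m$, the $m$-bounded tuples have length at most $m$ and give only finitely many varieties $L_{G_0}(\{\bar a\})$.
\end{proposition}

\begin{proof}
By Lemma \ref{full}(i), $G$ is the union of a continuous non-decreasing chain $(G_\alpha)_{\alpha<\omega_1}$ of countable full subgroups starting with $G_0$. Write $L_\alpha$ for $L_{G_\alpha}$. The {\em rank} of a variety $V$ is the least $\alpha$ such that $V$ is a $G_\alpha$-variety. By Fact \ref{noeth}(ii), the rank exists and is $0$ or a successor, and there are countably many varieties of each rank. Assign numbers $\iota(V)\in\N$ to the varieties, injectively within each rank.

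We define $\hgt(V,i)$ for varieties $V$ and $i\in\N$ by recursion on the rank. Put $l=\max\{i,\iota(V)\}$. If $V$ has rank $0$, let $\hgt(V,i)=l$. If $V$ has rank $\beta+1$, let $\hgt(V,i)$ be the maximum of $l$ and the finitely many numbers
\begin{equation}\label{recursion}
\hgt\bigl(L_\beta(V_1\times\dots\times V_r),\,j\bigr),
\end{equation}
where $r,j\le l$ and each $V_s$ has rank $\beta+1$ and $\iota(V_s)\le l$. Singletons are varieties, so we may put $\hgt(a,i)=\hgt(\{a\},i)$.

Let $\bar a\in G^k$ be $m$-bounded. Then $k\le\max_ji_j\le m$. A {\em presentation} of $\bar a$ is a finite list of pairs $(V_s,j_s)$ such that:
\begin{itemize}
\item[(a)] the $V_s$ are varieties, the $j_s\in\N$ are pairwise distinct, and $\hgt(V_s,j_s)\le m$;
\item[(b)] $L_0(\prod_sV_s)=L_0(\{\bar a\})$, up to a permutation of the $k$ coordinates.
\end{itemize}
The pairs $(\{a_j\},i_j)$ form a presentation. Choose a presentation in which the largest rank is as small as possible. We claim that this rank is $0$.

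Suppose that it is $\beta+1$, and that it is attained exactly by $V_1,\dots,V_r$. Replace the corresponding $r$ pairs by the single pair
$$(W,j)=\bigl(L_\beta(V_1\times\dots\times V_r),\ \max\{j_1,\dots,j_r\}\bigr).$$
The product of the remaining $V_s$, if there are any, is a $G_\beta$-variety. So (b) is preserved, by Lemma \ref{full}(ii) and the identity $L_0\circ L_\beta=L_0$. To check (a), choose $s\le r$ for which $l=\max\{j_s,\iota(V_s)\}$ is largest. Since $j_1,\dots,j_r$ are distinct, we have $r\le j\le l$. Thus $\hgt(W,j)$ is one of the numbers \eqref{recursion} in the definition of $\hgt(V_s,j_s)$, and so $\hgt(W,j)\le m$. All ranks in the new presentation are at most $\beta$, a contradiction.

By the claim, $L_0(\{\bar a\})$ is, up to a permutation of coordinates, a product of at most $m$ varieties $V$ of rank $0$ with $\iota(V)\le m$. There are finitely many such sets.
\end{proof}

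\noindent{\bf Proof of Theorem A.}
By Proposition \ref{separable}(i), we may assume that each $X_l$ is countable. Let $Y_1,Y_2,\dots$ list the sets $g_l^{-1}X_l$, each infinitely often. Then $1\in\CL_{\Zar_G}(Y_m)$ for all $m$. It suffices to find $x_m\in Y_m$ such that $x_m\to1$ in a Hausdorff group topology. Take a countable full subgroup $G_0$ containing all the $Y_m$, and apply Proposition \ref{height}.

Suppose that $x_1,\dots,x_{m-1}$ have been chosen. Consider all equations in one variable $t$ of the form
\begin{equation}\label{test}
a_1y_1^{\varepsilon_1}a_1^{-1}\cdots a_ky_k^{\varepsilon_k}a_k^{-1}=a_0,
\end{equation}
where $\bar a=(a_0,\dots,a_k)$ is $m$-bounded and each $y_j$ is one of $x_1,\dots,x_{m-1},t$. When $t$ is given a value in $G_0$, \eqref{test} becomes an equation for $\bar a$ with coefficients in $G_0$. Its truth then depends on $\bar a$ only through $L_{G_0}(\{\bar a\})$. By Proposition \ref{height}, the solution sets of the equations \eqref{test} therefore have finitely many traces on $G_0$. The traces that miss $1$ cannot cover $Y_m$, so we can choose $x_m\in Y_m$ such that
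\begin{equation}\label{generic}
\text{every equation \eqref{test} satisfied by $t=x_m$ is also satisfied by $t=1$.}
\end{equation}

Let $\mathcal F$ be the filter generated by the tails of $(x_m)$. Given $g\ne1$, put
$$F_{i,a}=\{x_m: m\ge\hgt(g,1)\text{ and }m\ge\hgt(a,i+1)\}.$$
Suppose that $g\in U(\mathbf F)$, and write $g$ in the form \eqref{product} with $k$ minimal. Then $k\ge1$, and $y_j=x_{m_j}$ with $m_j\ge\hgt(g,1)$ and $m_j\ge\hgt(a_j,i_j+1)$. For $m=\max_jm_j$, the tuple $(g,a_1,\dots,a_k)$ is $m$-bounded. By \eqref{generic}, the product still equals $g$ after we delete all factors with $m_j=m$. This contradicts the choice of $k$. Fact \ref{filter} now gives the required topology.

In particular, a set that is not algebraic is not unconditionally closed. \qed

\section{Realizing the Zariski closure under Martin's Axiom}\label{martin}

We use MA in its usual form: in a ccc partial order, any family of fewer than $\cont$ dense sets is met by a filter \cite{Kunen}.

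\begin{theorem}\label{MA}
Assume MA. Let $G$ be a group with $|G|<\cont$ such that no $G^n$ has an uncountable discrete subspace in the Zariski topology. Let $\mathscr Y$ be a family of fewer than $\cont$ subsets of $G$, each having $1$ in its Zariski closure. Then there is a Hausdorff group topology $\Top$ on $G$ with $1\in\CL_\Top(Y)$ for all $Y\in\mathscr Y$.
\end{theorem}

\begin{proof}
We may assume that $\mathscr Y\ne\emptyset$. Call a set $p\subseteq G\times\N\times G\times G$ {\em bad} if it contains quadruples $(g,i_1,a_1,y_1),\dots,(g,i_k,a_k,y_k)$, with $k\ge1$ and pairwise distinct $i_j$, such that the product \eqref{product} equals $g$ for some choice of signs. Put $\Lambda=(G\setminus\{1\})\times\N\times G$. Let $\mathbb P$ consist of the finite subsets of $\Lambda\times G$ that are not bad, ordered by reverse inclusion.

\smallskip
{\em Claim 1. The partial order $\mathbb P$ is ccc.}

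Suppose that $\{p_\xi:\xi<\omega_1\}$ is an antichain. After thinning it out, we find $i_1,\dots,i_n\in\N$ such that each $p_\xi$ has the form
$$p(c)=\{(g_j,i_j,a_j,y_j):j\le n\},\qquad c=(g_j,a_j,y_j)_{j\le n}\in G^{3n},$$
say $p_\xi=p(c_\xi)$. The set $W_\xi=\{c\in G^{3n}:p_\xi\cup p(c)\text{ is bad}\}$ is Zariski closed. Indeed, there are finitely many ways to select the quadruples and the signs, and each selection imposes a system of equations on $c$. Now $c_\xi\notin W_\xi$, while $c_\eta\in W_\xi$ for all $\eta\ne\xi$. So the points $c_\xi$ form an uncountable discrete subspace, contrary to the hypothesis.

\smallskip
{\em Claim 2. For $Y\in\mathscr Y$ and finite $S\subseteq\Lambda$, the set}
$$D_{Y,S}=\{p\in\mathbb P:S\times\{y\}\subseteq p\text{ for some }y\in Y\}$$
{\em is dense.}

Let $p\in\mathbb P$. The set $p\cup(S\times\{t\})$ is bad only if $t$ solves one of finitely many equations, obtained by setting a product \eqref{product} equal to some $g\ne1$. None of them is solved by $t=1$. Otherwise, deleting the factors involving $t$ would show that $g=1$ or that $p$ is bad. Since $1\in\CL_{\Zar_G}(Y)$, some $y\in Y$ solves none of these equations. Then $p\cup(S\times\{y\})\in D_{Y,S}$.

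\smallskip
By MA, some filter in $\mathbb P$ meets all the sets $D_{Y,S}$. Its union $q$ is not bad. For $(g,i,a)\in\Lambda$, put $F^g_{i,a}=\{y:(g,i,a,y)\in q\}$. Every finite intersection of these sets meets every $Y\in\mathscr Y$. So they generate a filter $\mathcal F$ on $G$ whose members meet every $Y\in\mathscr Y$. Since $q$ is not bad, $g\notin U(\mathbf F^g)$ for each $g\ne1$. It remains to apply Fact \ref{filter}.
\end{proof}

\noindent{\bf Proof of Theorem B.}
A Noetherian space has no infinite discrete subspace. If $G$ is separable metrizable, then a Zariski discrete subset of $G^n$ is discrete in the finer metrizable topology, so it is countable. In both cases, Theorem \ref{MA} applies to $\mathscr Y=\{g^{-1}X:X\in\mathscr X,\ g\in\CL_{\Zar_G}(X)\}$. It gives $\CL_{\Zar_G}(X)\subseteq\CL_\Top(X)$ for all $X\in\mathscr X$. The opposite inclusion holds because $\Zar_G\subseteq\Top$. \qed

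\section{Unitriangular groups of tensors}\label{tensors}

Fix a prime $p\ge7$, and let $K$ be the field with $p$ elements. Let $2\le n\le6$, and let $B_1,\dots,B_n$ be non-empty sets. For $S\subseteq[1,n]=\{1,\dots,n\}$, put $B_S=\prod_{s\in S}B_s$. We use two versions of one construction. In the {\em discrete version}, $T_S$ is the space of finitely supported functions $B_S\to K$. In the {\em compact version}, it is the space of all functions. In both versions, $T_\emptyset=K$. For disjoint $S,S'$, $u\in T_S$ and $u'\in T_{S'}$, define $u\otimes u'\in T_{S\cup S'}$ by $(u\otimes u')(\sigma,\sigma')=u(\sigma)u'(\sigma')$.

Let $\A=\bigoplus_IT_I$, where $I$ runs over the non-empty intervals of $[1,n]$. Make $\A$ an associative algebra by putting, for $u\in T_I$ and $u'\in T_J$,
$$uu'=u\otimes u'\ \text{ if }\min J=\max I+1,\qquad uu'=0\ \text{ otherwise}.$$
Every subspace $R$ of $T_{[1,n]}$ is an ideal, and we define
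$$G(R)=1+\A/R.$$
Since $\A^{n+1}=0$ and $p>n$, this is a nilpotent group of exponent $p$. For $h\in G(R)$, let $h_s$ be the component of $h-1$ in $T_{\{s\}}$. The map $h\mapsto h_s$ is a homomorphism. If $\A_i$ is the sum of the $T_I$ with $|I|\ge i$, then
\begin{equation}\label{comm}
[1+u,1+v]\in1+uv-vu+\A_{i+j+1}\qquad(u\in\A_i,\ v\in\A_j).
\end{equation}

The rest of this section concerns the discrete version.

\begin{definition}
A set $\Omega\subseteq B_I$ is {\em sparse} if there is $q\in\N$ such that, for every $S\subseteq I$, at least one of the projections $\Omega\to B_S$ and $\Omega\to B_{I\setminus S}$ is at most $q$-to-one. A subspace of $T_I$ is {\em sparse} if the supports of all its elements lie in one sparse set.
\end{definition}

\begin{lemma}\label{linear}
Let $R\subseteq T_I$ be a sparse subspace, and let $S_1,\dots,S_k\subseteq I$. Consider conditions on unknowns $u_j\in T_{S_j}$ of the form
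\begin{equation}\label{lin}
u_1\otimes f_1+\dots+u_k\otimes f_k\in R,\qquad\text{where }f_j\in T_{I\setminus S_j}.
\end{equation}
Every system of such conditions is equivalent to a finite subsystem.
\end{lemma}

\begin{proof}
Let $\Omega$ and $q$ witness that $R$ is sparse. Let $n_d$ be the number of $j$ with $|S_j|=d$. We use induction on $(n_{|I|},\dots,n_0)$, ordered lexicographically.

Identify condition \eqref{lin} with $f=(f_1,\dots,f_k)$. A linear combination of conditions follows from those conditions, so we may assume that the system is a vector space $\Ls$. Let $\pi_S(f)$ be the list of those $f_j$ for which $S_j=S$.

Suppose first that $\pi_S(\Ls)$ is finite-dimensional for every $S\ne\emptyset$. Then the conditions involving only the unknowns with $S_j=\emptyset$ form a subspace of finite codimension in $\Ls$. These unknowns range over the finite field $K$, so the conclusion holds.

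Otherwise, choose a maximal $S\ne\emptyset$ for which $\pi_S(\Ls)$ is infinite-dimensional. We may assume that $S_j=S$ exactly for $j\le r$. The subspace
$$\Ls'=\{f\in\Ls:f_j=0\text{ whenever }S_j\supsetneq S\}$$
has finite codimension in $\Ls$, so $\pi_S(\Ls')$ is infinite-dimensional. Hence infinitely many $\tau\in B_{I\setminus S}$ satisfy $(f_1(\tau),\dots,f_r(\tau))\ne0$ for some $f\in\Ls'$. As $K^r$ is finite, there are $\lambda\in K^r\setminus\{0\}$, distinct $\tau_0,\dots,\tau_q\in B_{I\setminus S}$ and $f^0,\dots,f^q\in\Ls'$ with
$$f^l_j(\tau_l)=\lambda_j\qquad(0\le l\le q,\ 1\le j\le r).$$
By sparseness, only finitely many $\sigma\in B_S$ satisfy $(\sigma,\tau_l)\in\Omega$ for all $l$. For $s\in S$, choose a finite set $C_s\subseteq B_s$ containing the $s$-th coordinates of these $\sigma$, and of all points in the supports of those $f^l_j$ with $s\notin S_j$.

Let $(u_j)$ satisfy $f^0,\dots,f^q$, and put $v=\sum_{j\le r}\lambda_ju_j$. Let $\sigma\in B_S$ satisfy $\sigma_s\notin C_s$ for all $s\in S$. Evaluate $\sum_ju_j\otimes f^l_j$ at $(\sigma,\tau_l)$. The terms with $S_j\supsetneq S$ vanish because $f^l\in\Ls'$. The terms with $S_j\not\supseteq S$ vanish by the choice of the $C_s$. The remaining terms add up to $v(\sigma)$. Since $(\sigma,\tau_l)\notin\Omega$ for some $l$, we get $v(\sigma)=0$. Consequently,
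\begin{equation}\label{subst}
\sum_{j\le r}\lambda_ju_j=\sum_{s\in S}\sum_{b\in C_s}\delta_b\otimes v_{s,b}\qquad\text{for some }v_{s,b}\in T_{S\setminus\{s\}},
\end{equation}
where $\delta_b\in T_{\{s\}}$ is the indicator function of $b$.

Assume that $\lambda_1\ne0$, and use \eqref{subst} to eliminate $u_1$ from all conditions in $\Ls$. We obtain a system of the form \eqref{lin} in the unknowns $u_2,\dots,u_k$ and $v_{s,b}$. By induction, it is equivalent to a finite subsystem. The corresponding members of $\Ls$, together with $f^0,\dots,f^q$, imply all of $\Ls$.
\end{proof}

\begin{proposition}\label{criterion}
If $R\subseteq T_{[1,n]}$ is sparse, then $G(R)$ is equationally Noetherian.
\end{proposition}

\begin{proof}
Consider equations $w=1$ in variables $t_1,\dots,t_m$. Lift the coefficients and the values of the variables to $1+\A$. Fix an interval $I$. A {\em pattern} is a possibly empty set of disjoint subintervals of $I$, each labelled by a variable. For a pattern $P$, let $u_P$ be the tensor product, over the intervals $J$ of $P$, of the $J$-component of the variable labelling $J$. There are finitely many patterns.

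Expand $w$ using $(1+u)^{-1}=1-u+u^2-\cdots$. The $I$-component of $w-1$ takes the form $\sum_Pu_P\otimes f_P$, where the tensors $f_P$ depend only on $w$. The equation $w=1$ says that this component lies in $R$ for $I=[1,n]$, and in the sparse subspace $\{0\}$ for every other $I$. Given a system of equations, apply Lemma \ref{linear} to each $I$, with the $u_P$ as unknowns. The union of the resulting finite subsystems is equivalent to the whole system.
\end{proof}

\section{An equationally Noetherian group with $\Zar_G\ne\Mar_G$}\label{large}

Put $\kappa=\cont^+$. We need the following theorem of Todor\v cevi\'c \cite{Tod}.

\begin{fact}\label{tod}
For every non-empty countable set $\Sigma$, there is a map $\theta:[\omega_1]^2\to\Sigma$ such that $\theta([A]^2)=\Sigma$ for every uncountable $A\subseteq\omega_1$.
\end{fact}

The next lemma combines this fact with the usual proof of the Erd\H os--Rado theorem.

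\begin{lemma}\label{label}
For every non-empty countable set $\Sigma$, there is a map $\ell:[\kappa]^3\to\Sigma$ with the following property. For every $f:[\kappa]^2\to\Sigma$, there are $\alpha<\beta<\gamma<\kappa$ such that
$$f(\alpha,\beta)=f(\alpha,\gamma)=f(\beta,\gamma)=\ell(\alpha,\beta,\gamma).$$
\end{lemma}

\begin{proof}
For each $\gamma<\kappa$ of cofinality $\omega_1$, fix a non-decreasing unbounded map $e_\gamma:\gamma\to\omega_1$. For $\alpha<\beta<\gamma$, put $\ell(\alpha,\beta,\gamma)=\theta(e_\gamma(\alpha),e_\gamma(\beta))$ whenever the right-hand side is defined. Define $\ell$ arbitrarily on the other triples.

Let $f$ be given. For a function $\varphi$ from a countable subset of $\kappa$ to $\Sigma$, put
$$A_\varphi=\{\beta<\kappa:\ \beta>\alpha\text{ and }f(\alpha,\beta)=\varphi(\alpha)\text{ for all }\alpha\in\operatorname{dom}\varphi\}.$$
For each $\delta<\kappa$, at most $\cont$ such functions have domain contained in $\delta$. So there is $\delta'\in(\delta,\kappa)$ such that, for each of them, $A_\varphi$ either lies in $\delta$ or meets $[\delta,\delta')$. Iterate $\delta\mapsto\delta'$ for $\omega_1$ steps, and let $\gamma$ be the supremum. Then $\gamma<\kappa$ has cofinality $\omega_1$, and $A_\varphi\cap\gamma$ is cofinal in $\gamma$ whenever $\gamma\in A_\varphi$.

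We can therefore choose, by recursion on $\xi<\omega_1$, ordinals $\alpha_\xi<\gamma$ such that
$$e_\gamma(\alpha_\zeta)<e_\gamma(\alpha_\xi)\quad\text{and}\quad f(\alpha_\zeta,\alpha_\xi)=f(\alpha_\zeta,\gamma)\qquad(\zeta<\xi).$$
For uncountably many $\xi$, the value $f(\alpha_\xi,\gamma)$ is the same element $\sigma$ of $\Sigma$. By Fact \ref{tod}, two of these indices $\zeta<\xi$ satisfy $\ell(\alpha_\zeta,\alpha_\xi,\gamma)=\sigma$. This triple is as required.
\end{proof}

We use the discrete version of Section \ref{tensors} with
$$n=6,\qquad B_1=B_3=B_5=\N,\qquad B_2=B_4=B_6=[\kappa]^2.$$
Let $\Delta=\{\delta_m-\delta_{m'}:m,m'\in\N,\ m\ne m'\}$, and apply Lemma \ref{label} to $\Sigma=\Delta^3$. A superscript $(s)$ indicates that a function is regarded as an element of $T_{\{s\}}$. For $\alpha<\beta<\gamma$ with $\ell(\alpha,\beta,\gamma)=(x,y,z)$, put
$$r_{\alpha\beta\gamma}=x^{(1)}\otimes\delta_{\{\alpha,\beta\}}^{(2)}\otimes y^{(3)}\otimes\delta_{\{\alpha,\gamma\}}^{(4)}\otimes z^{(5)}\otimes\delta_{\{\beta,\gamma\}}^{(6)}.$$
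Let $R$ be spanned by the differences of these tensors, and let $G=G(R)$. Clearly, $|G|=\kappa$. The tensors $r_{\alpha\beta\gamma}$ have disjoint supports, so they are linearly independent. Thus all the $1+r_{\alpha\beta\gamma}$ represent one element $g\ne1$ of $G$.

\begin{lemma}
The group $G$ is equationally Noetherian.
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of the supports of the $r_{\alpha\beta\gamma}$. Each support has $8$ points. Any two of the three even coordinates of a point of $\Omega$ determine the triple $\{\alpha,\beta,\gamma\}$. For every $S\subseteq[1,6]$, either $S$ or its complement contains two even numbers. So $\Omega$ is sparse with $q=8$, and Proposition \ref{criterion} applies.
\end{proof}

For $\sigma=(x,y,z)\in\Sigma$, put $\hat\sigma=1+x^{(1)}+y^{(3)}+z^{(5)}$. Note that $1+T_{\{1\}}+T_{\{3\}}+T_{\{5\}}$ is an abelian subgroup of $G$, in which elements are multiplied by adding their components.

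\begin{lemma}\label{away}
In every Hausdorff group topology on $G$, the identity is not in the closure of $\{\hat\sigma:\sigma\in\Sigma\}$.
\end{lemma}

\begin{proof}
Let $\hat\sigma=1+x+y+z$, and let $a\in T_{\{2\}}$, $b\in T_{\{4\}}$, $c\in T_{\{6\}}$. By \eqref{comm}, the commutators of $\hat\sigma$ with $1+a$, $1+b$ and $1+c$ are congruent modulo $\A_3$ to
$$1+xa-ay,\qquad1+yb-bz,\qquad1+zc.$$
The commutator of the first two is congruent to $1+xayb+aybz$ modulo $\A_5$. Hence
\begin{equation}\label{triple}
\Bigl[\bigl[[\hat\sigma,1+a],[\hat\sigma,1+b]\bigr],[\hat\sigma,1+c]\Bigr]=1+xaybzc.
\end{equation}

Suppose that the lemma fails for some topology. Choose a neighborhood $U$ of $1$ such that $[[u,u'],u'']\ne g$ for all $u,u',u''\in U$. For every $e\in[\kappa]^2$, continuity gives $\sigma=f(e)\in\Sigma$ such that $[\hat\sigma,1+\delta_e^{(s)}]\in U$ for $s=2,4,6$. Apply Lemma \ref{label} to $f$. In \eqref{triple}, take
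$$\sigma=\ell(\alpha,\beta,\gamma),\quad a=\delta_{\{\alpha,\beta\}},\quad b=\delta_{\{\alpha,\gamma\}},\quad c=\delta_{\{\beta,\gamma\}}.$$
The three inner commutators lie in $U$, and the right-hand side is $g$. This is a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem D.}
(i) Let $d_m=1+\delta_m^{(1)}+\delta_m^{(3)}+\delta_m^{(5)}$. Suppose that the infinite set $\{d_m:m\in\N\}$ has an accumulation point in some Hausdorff group topology. Then every neighborhood of $1$ contains some $d_md_{m'}^{-1}$ with $m\ne m'$. These elements have the form $\hat\sigma$, contrary to Lemma \ref{away}. So every subset of $\{d_m:m\in\N\}$ is unconditionally closed.

(ii) For $i=1,2,3$, put $s=2i-1$ and $E_i=\{1+x^{(s)}:x\in\Delta\}$. The sum of the $T_I$ with $s\in I$ is an ideal of $\A$ with square zero. So $E_i$ lies in an abelian normal subgroup $N_i$ of $G$, of exponent $p$. The subgroups of finite index in $N_i$ form a base at $1$ of a Hausdorff group topology on $G$. Each of them meets $E_i$, by the pigeonhole principle. Hence $1\in\CL_{\Mar_G}(E_i)$.

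If $1$ were in the closure of all three sets in one Hausdorff group topology, it would be in the closure of $E_1E_2E_3=\{\hat\sigma:\sigma\in\Sigma\}$. Lemma \ref{away} excludes this. \qed

\section{A compact metrizable group with $\Zar_G\ne\Mar_G$}\label{compact}

Here the Baire category theorem takes the place of Lemma \ref{label}. Let $D=K\times(K^\N)^4$. We write its elements as $d=(d_0,u,u',v,v')$, and we regard $D$ as $K^B$ for a countable set $B$ with a distinguished element $0$. For $m\in\N$, define open subspaces
\begin{align*}
P_m&=\{d\in D:\ u_1=\dots=u_{m-1}=0,\ u_m=d_0,\ u'_m=0\},\\
Q_m&=\{d\in D:\ v_1=\dots=v_{m-1}=0,\ v_m=d_0,\ v'_m=0\}.
\end{align*}
We shall use the following observation and its analogue for $v$:
\begin{equation}\label{obs}
\text{if $u_1=\dots=u_{m-1}=0$ and $u_m=d_0$ for infinitely many $m$, then $d_0=0$ and $u=0$.}
\end{equation}
Put $J=\N\cup\{\infty\}$, and define subspaces $D_{ij}$ for $i,j\in J$ by
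$$D_{mk}=P_m\cap Q_k,\quad D_{m\infty}=P_m,\quad D_{\infty k}=Q_k,\quad D_{\infty\infty}=\{d:d_0=0\}\qquad(m,k\in\N).$$
Define a continuous linear map $\pi:K^{B\times B}\to D$ by
$$\pi(\tau)(0)=\tau(0,0),\qquad\pi(\tau)(e)=\tau(e,0)+\tau(0,e)\quad(e\in B\setminus\{0\}).$$
The set $A=\{d\in D:d_0=1\}$ is a compact group under $a*b=\pi(a\otimes b)$, since this operation adds all coordinates other than $d_0$.

We use the compact version of Section \ref{tensors} with $n=4$, $B_1=B_3=J$ and $B_2=B_4=B$. For $\tau\in T_{[1,4]}$, let $\tau_{ij}=\tau(i,\cdot\,,j,\cdot\,)\in K^{B\times B}$. Put
$$R=\{\tau:\pi(\tau_{ij})\in D_{ij}\text{ for all }i,j\in J\},\qquad G=G(R).$$
In the product topology, $\A$ is a compact metrizable ring and $R$ is closed. So $G$ is a compact metrizable group. Put
$$x_m=\delta_m+\delta_\infty\in K^J,\qquad t_m=1+x_m^{(1)}+x_m^{(3)},\qquad r=\delta_\infty^{(1)}\otimes\delta_0^{(2)}\otimes\delta_\infty^{(3)}\otimes\delta_0^{(4)}.$$
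Note that $r\notin R$.

\begin{lemma}\label{converge}
The sequence $(t_m)$ converges to $1$ in $\Zar_G$.
\end{lemma}

\begin{proof}
Suppose that an equation $w(t)=1$ is satisfied by $t_m$ for all $m$ in an infinite set $M$. We must show that $w(1)=1$. Lift the coefficients to $1+\A$, and consider the $I$-component of $w(1+x^{(1)}+y^{(3)})-1$ for each interval $I$. Let $c$ be its value at $x=y=0$.

If $I$ contains neither $1$ nor $3$, the component is constant, so $c=0$. If $I$ contains exactly one of them, then $c+x_m\otimes\tau=0$ for a fixed $\tau$ and all $m\in M$. Hence $\tau=0$ and $c=0$.

For $I=[1,4]$, the component has the form
$$c+x^{(1)}\otimes\tau+y^{(3)}\otimes\sigma+x^{(1)}\otimes y^{(3)}\otimes\rho.$$
Fix the first and third coordinates and apply $\pi$, keeping the same letters for the resulting elements of $D$. For all $m\in M$ and $i,j\in J$, we get
\begin{equation}\label{grid}
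c_{ij}+x_m(i)\tau_j+x_m(j)\sigma_i+x_m(i)x_m(j)\rho\in D_{ij}.
\end{equation}
We show that $c_{ij}\in D_{ij}$ for all $i,j$. In steps (a)--(c), $i$ and $j$ are finite.
\begin{itemize}
\item[(a)] Taking $m\ne i,j$ in \eqref{grid} gives $c_{ij}\in D_{ij}$.
\item[(b)] At $(m,j)$ with $m\ne j$, we get $\tau_j\in P_m\cap Q_j$. So $\tau_j\in Q_j$, and the coordinates $d_0$ and $u$ of $\tau_j$ vanish by \eqref{obs}. Symmetrically, $\sigma_i\in P_i$.
\item[(c)] At $(\infty,j)$ with $m\ne j$, we get $c_{\infty j}+\tau_j\in Q_j$, so $c_{\infty j}\in Q_j$. Symmetrically, $c_{i\infty}\in P_i$.
\item[(d)] At $(m,m)$, steps (a) and (b) give $\rho+\tau_m\in P_m$. By (b) and \eqref{obs}, the coordinate $d_0$ of $\rho$ vanishes.
\item[(e)] At $(m,\infty)$, steps (b) and (c) give $\tau_\infty+\rho\in P_m$. By (d) and \eqref{obs}, the coordinate $d_0$ of $\tau_\infty$ vanishes. The same holds for $\sigma_\infty$.
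\item[(f)] At $(\infty,\infty)$, steps (d) and (e) give $c_{\infty\infty}\in D_{\infty\infty}$.
\end{itemize}
Thus $c\in R$.

For $I=[1,3]$, we have \eqref{grid} with every $D_{ij}$ replaced by $\{0\}$, without applying $\pi$. The same choices of indices give, in turn, $c_{ij}=0$, $\tau_j=\sigma_i=0$, $c_{\infty j}=c_{i\infty}=0$, $\rho=0$, $\tau_\infty=\sigma_\infty=0$ and $c_{\infty\infty}=0$.
\end{proof}

By \eqref{comm}, for $h,h'\in G$ and $a,b\in D$ we have
\begin{equation}\label{double}
\bigl[[h,1+a^{(2)}],[h',1+b^{(4)}]\bigr]=1+h_1\otimes a^{(2)}\otimes h'_3\otimes b^{(4)}.
\end{equation}

\begin{lemma}\label{accum}
Let $h$ be an accumulation point of $\{t_m:m\in\N\}$ in some Hausdorff group topology on $G$. Then $h_1$ and $h_3$ are scalar multiples of $\delta_\infty$, and they are not both zero.
\end{lemma}

\begin{proof}
Fix $m\in\N$. Let $a\in D$ have $u'_m=1$ and all other coordinates zero. Then $\pi(a\otimes\delta_0)=a$, and $a\in D_{i\infty}$ exactly when $i\ne m$. So $x^{(1)}\otimes a^{(2)}\otimes\delta_\infty^{(3)}\otimes\delta_0^{(4)}$ lies in $R$ if and only if $x(m)=0$. By \eqref{double}, the set $\{g\in G:g_1(m)=0\}$ is elementary algebraic. It contains $t_k$ for all $k\ne m$, so $h_1(m)=0$. Using $v'_m$ instead of $u'_m$, we get $h_3(m)=0$. This proves the first assertion.

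Suppose that $h_1=h_3=0$. The elements $s_m=t_mh^{-1}$ accumulate at $1$, and $(s_m)_1=(s_m)_3=x_m$. Choose a neighborhood $U$ of $1$ such that $1+r$ is not the commutator of two elements of $U$. The sets
$$A_m=\{a\in A:[s_m,1+a^{(2)}]\in U\}$$
cover $A$. By the Baire category theorem, applied to the product topology of $A$, some $A_m$ is dense in a non-empty open set $O\subseteq A$. Fix this $m$. By compactness, $O*F=A$ for some finite $F\subseteq A$. Choose $k$ such that $[s_k,1+b^{(4)}]\in U$ for all $b\in F$.

The set $A_m*F$ is dense in $A$, and $A\cap P_m\cap Q_k$ is open in $A$ and non-empty. So $a*b\in P_m\cap Q_k$ for some $a\in A_m$ and $b\in F$. By the definition of $R$, this implies
$$x_m^{(1)}\otimes a^{(2)}\otimes x_k^{(3)}\otimes b^{(4)}-r\in R.$$
Now \eqref{double}, applied to $s_m$ and $s_k$, expresses $1+r$ as the commutator of two elements of $U$. This is a contradiction.
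\end{proof}

\noindent{\bf Proof of Theorem E.}
Let $C$ be the set of all $h\in G$ for which at least one of the tensors
$$h_1\otimes\delta_0^{(2)}\otimes\delta_\infty^{(3)}\otimes\delta_0^{(4)},\qquad\delta_\infty^{(1)}\otimes\delta_0^{(2)}\otimes h_3\otimes\delta_0^{(4)}$$
is congruent modulo $R$ to a non-zero multiple of $r$. By \eqref{double}, $C$ is a finite union of elementary algebraic sets, and $1\notin C$. By Lemma \ref{accum}, $C$ contains all accumulation points of $\{t_m:m\in\N\}$ in all Hausdorff group topologies. So $C\cup\{t_m:m\in\N\}$ is unconditionally closed. It does not contain $1$, so it is not algebraic, by Lemma \ref{converge}. \qed

\section{Final remarks and open questions}\label{open}

In the abelian case, the realizing topologies of \cite{DS2} are precompact. Precompactness cannot be required in Theorems A and B. The next example shows this and answers \cite[Question 12.5]{DS2}. Let $\mathfrak P_G$ be the intersection of all precompact Hausdorff group topologies on $G$.

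\begin{example}\label{heisenberg}
Let $G$ be the group of unitriangular $3\times3$ integer matrices, and let $z$ generate its center. For $q=2,3$, put $X_q=\{z^{q^n}:n\in\N\}$. The congruence topology modulo the powers of $q$ is precompact and Hausdorff, so $1\in\CL_{\mathfrak P_G}(X_q)$.

Since $z$ is a central commutator, it has determinant $1$ on each of its eigenspaces in any finite-dimensional unitary representation. So its image has finite order. By the Peter--Weyl theorem, every precompact Hausdorff group topology on $G$ induces on $\langle z\rangle$ a topology with a base at $1$ consisting of subgroups $\langle z^m\rangle$. If $1$ were in the closure of both $X_2$ and $X_3$, then every such $m$ would divide a power of $2$ and a power of $3$, and the topology would not be Hausdorff. Thus no precompact Hausdorff group topology realizes the $\mathfrak P_G$-closures of both sets.
\end{example}

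The least size of an equationally Noetherian group with $\Zar_G\ne\Mar_G$ lies between $\omega_2$ and $\cont^+$. It is $\omega_2$ under CH, and it is $\cont$ or $\cont^+$ under MA. We have not determined it in general.

\begin{question}
Is it consistent that an equationally Noetherian group of size at most $\cont$ has $\Zar_G\ne\Mar_G$?
\end{question}

Theorem A handles countably many points of the Zariski closure at a time, whereas Theorem B handles all of them.

\begin{question}
Can one prove in ZFC that every Zariski dense subset of an equationally Noetherian group of size $\omega_1$ is potentially dense?
\end{question}

The group in Theorem E is totally disconnected.

\begin{question}
Does $\Zar_G=\Mar_G$ hold for every compact connected group $G$?
\end{question}

\end{document}
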